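# Exact results for the spin Seebeck effect in a high-temperature Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin Seebeck coefficient of a polarized atomic Fermi gas has recently been measured. Its theory in the classical regime rests on low-order moment approximations whose errors have not been bounded. We treat the linearized Boltzmann equation without truncation. We prove that the sign of the effect is fixed by the slope of the collision rate, for every monotone rate whose local exponent lies between the unitary and hard-sphere values. For $s$-wave scattering we prove that the effect reverses exactly once, in the interval $3.61<\lambda/|a|<3.63$. At unitarity we solve the spin transport problem exactly by mapping it to electrostatics. We bound the spin diffusivity and spin Seebeck coefficient from both sides in the unitary and weak-coupling limits. Finally, we show that heat diffuses faster than spin at every scattering length and polarization.

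## I. Introduction

A temperature gradient in a spin-polarized Fermi gas drives a spin current. Following measurements of spin diffusion [1], Kim and Huse [2] calculated this spin Seebeck effect in the classical regime. They argued that its direction depends on whether fast or slow pairs of atoms collide more often. A moment expansion of order $L=1$ or $2$ supported the argument and gave a reversal near $\lambda/|a|=3.62$, where $\lambda$ is the thermal wavelength and $a$ the scattering length. They established the polarization dependence to all orders. The sign, the size and the reversal were obtained only approximately.

Zhang, Lang and Thomas [3] have now measured the effect at unitarity. They compare it with a low-order classical result and with a quantum Boltzmann calculation. The unpolarized gas has also been studied: Bruun [4] obtained its spin diffusivity variationally, and Fujii and Nishida [5] computed its thermal conductivity numerically with ten moments. The spin Seebeck effect of Ref. [6] is a different response, driven by a temperature difference between the species.

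In this paper we remove the truncation. Agreement between two low orders does not control the infinitely many remaining moments, especially near the reversal, where the leading term vanishes. We bound all of these moments together, uniformly over a class of interactions.

Several ingredients are known. The spin-antisymmetric collision operator of the unpolarized gas appears in Refs. [4, 7]. Sonine generating functions and the lowest-order sign rule for thermal diffusion are classical [8]. For rigid spheres, the Boltzmann equation was reduced to differential equations in Refs. [9]. Two-sided bounds on transport coefficients were developed in Ref. [10], and our basic inequality is a form of Thomson's principle for resistor networks [11].

Sections II and III define the problem, Sec. IV states the results, and Sec. V treats the Boltzmann equation. The longer proofs are in the appendices. We use $k_B=1$.

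## II. Universal Fermi Gas

The gas has two species of equal mass $m$, total density $n=n_\uparrow+n_\downarrow$ and polarization $p=(n_\uparrow-n_\downarrow)/n$, with $0\le p<1$. Only unlike atoms collide, and the scattering is isotropic. We take $T\gg T_F$. Throughout, "exact" means exact for the linearized classical Boltzmann equation.

We measure velocities in units of $v_T=\sqrt{2T/m}$ and write
$$x=v^2,\qquad u=\tfrac12|\mathbf v-\mathbf v_*|^2 .$$
The interaction enters through the collision rate $w(u)$, the product of relative speed and total cross section. For a contact interaction, with $\lambda=\sqrt{2\pi\hbar^2/mT}$,
$$w(u)\propto\frac{\sqrt u}{u+b},\qquad b=\frac{\lambda^2}{2\pi a^2}. \tag{1}$$
Thus $w\propto u^{-1/2}$ at unitarity and $w\propto u^{1/2}$ far from it.

We call a positive, locally absolutely continuous rate *admissible* if
$$|u\,w'(u)|\le\tfrac12 w(u). \tag{2}$$
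Every rate (1) is admissible, as are both limits.

## III. Transport

We work at uniform pressure. The frame-independent currents are
$$\mathbf j_{spin}=\frac{n_\downarrow\mathbf j_\uparrow-n_\uparrow\mathbf j_\downarrow}{n},\qquad \mathbf q=\mathbf j_\epsilon-\tfrac52T(\mathbf j_\uparrow+\mathbf j_\downarrow),$$
where $\mathbf j_\epsilon$ is the energy current. The transport coefficients are defined by
$$\begin{pmatrix}\mathbf q\\ \mathbf j_{spin}\end{pmatrix}=-\begin{pmatrix}\kappa_1'&P_{s1}'\\ S_s'&D_s\end{pmatrix}\begin{pmatrix}\nabla T\\ n\nabla p\end{pmatrix}. \tag{3}$$
This is the notation of Ref. [2], whose heat current is $\mathbf q-(\mu_\uparrow-\mu_\downarrow)\mathbf j_{spin}$. The spin Seebeck coefficient is $S_s'$. The usual Fick diffusivity is $\mathcal D=2D_s$.

## IV. Spin Seebeck and Spin Peltier Effects

We prove the following for every $0<p<1$.

**(1) Sign rule.** Let $w$ be admissible and not constant. If $w$ is nonincreasing, then $S_s'>0$. If $w$ is nondecreasing, then $S_s'<0$.

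**(2) A single reversal.** For the rate (1), $S_s'$ has exactly one zero as a function of $\lambda/|a|$. The zero is simple and independent of $p$, and it lies in
$$3.61<\lambda/|a|<3.63 .$$
The coefficient is positive below it and negative above it.

**(3) Unitarity.** The spin response is given by the convergent series of Sec. V B. The coefficients satisfy
$$\mathcal D=(1.13659\pm0.00003)\,\frac{\hbar}{m}\Big(\frac{T}{T_F}\Big)^{3/2},\qquad \frac{TS_s'}{npD_s}=0.2539\pm0.0004, \tag{4}$$
where the errors are strict bounds.

**(4) Relaxation.** For every scattering length, the heat mode diffuses faster than the spin mode. Suppose $S_s'\ne0$ and the gas starts with a temperature modulation at uniform polarization. Then the density of exactly one species overshoots equilibrium. It is the minority if $S_s'>0$ and the majority if $S_s'<0$.

By Eq. (8) below, statements (1) and (2) also hold for the spin Peltier coefficient $P_{s1}'$. They are proved in Appendices B and C.

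## V. The Boltzmann Equation

### A. Linearized equation and its reduction

Write $f_i=f_i^0(1+\psi_i)$ and take all gradients along $z$. Let $\mathbb E_*$ average over $\mathbf v_*$ with weight $\pi^{-3/2}e^{-v_*^2}$, and over the outgoing direction. Let $\mathbb E$ also average over $\mathbf v$. For $i\ne j$,
$$\mathbb E_*\big[w(\psi_i+\psi_{j*}-\psi_i'-\psi_{j*}')\big]=-\frac{v_Tv_z}{n_j}\Big[\partial_z\ln(n_iT)+(x-\tfrac52)\,\partial_z\ln T\Big]. \tag{5}$$

For isotropic scattering, the two outgoing velocities have the same distribution. The primed terms are therefore equal for $i=\uparrow$ and $i=\downarrow$, and they cancel in the difference of the two equations. This holds at every polarization. The difference involves only the operator $\mathcal L$ defined by
$$v_z(\mathcal Lh)(x)=\mathbb E_*[w(u)\,\Delta h],\qquad \Delta h=v_zh(x)-v_{*z}h(x_*). \tag{6}$$
The sum involves the usual one-species collision operator, which we call $\mathcal L_+$.

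We use the average and inner product
$$\langle F\rangle=\frac{1}{\Gamma(5/2)}\int_0^\infty x^{3/2}e^{-x}F(x)\,dx,\qquad (h,\tilde h)=\langle h\tilde h\rangle=2\,\mathbb E[v_z^2h\tilde h].$$
The same bracket is used for functions of $u$. The Sonine polynomials $e_k=L_k^{(3/2)}$ are orthogonal, with squared norms $N_k=(5/2)_k/k!$. The first two are $e_0=1$ and $e_1=\frac52-x$.

Put $\psi_\uparrow\pm\psi_\downarrow=-(v_Tn/n_\uparrow n_\downarrow)\,v_zh_\pm$. Since $nT$ is uniform, Eq. (5) becomes
$$\mathcal Lh_-=\partial_zp-p\,e_1\,\partial_z\ln T,\qquad \mathcal L_+h_+=-e_1\,\partial_z\ln T. \tag{7}$$
Define $R_{kl}=(e_k,\mathcal L^{-1}e_l)$ and $R_+=(e_1,\mathcal L_+^{-1}e_1)$. Evaluating the currents gives
$$D_s=\frac{TR_{00}}{mn},\quad S_s'=-\frac{pR_{01}}{m},\quad \kappa_1'=\frac{2T}{m}\frac{R_++p^2R_{11}}{1-p^2},\quad P_{s1}'=\frac{2T^2S_s'}{n(1-p^2)}. \tag{8}$$
This recovers the polarization dependence of Ref. [2], and it shows that $D_s$ and $S_s'$ depend on $\mathcal L$ alone.

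### B. Exact solution at unitarity

At unitarity $w=w_U/|\mathbf v-\mathbf v_*|$, with $w_U=16\pi\hbar^2/m^2v_T$. This is a Coulomb kernel in velocity space. The potential of the Maxwell distribution is $\nu(r)=\operatorname{erf}(r)/r$, where $r=|\mathbf v|$.

Set $\phi=w_U\nu h$. Only the dipole term of the kernel contributes to $\mathcal Lh=1$, which becomes
$$\phi=1+G\phi,\qquad (G\phi)(r)=\frac13\int_0^\infty\frac{s^4U(s)\phi(s)}{\max(r,s)^3}\,ds,\qquad U(s)=\frac{4se^{-s^2}}{\sqrt\pi\,\operatorname{erf}s}. \tag{9}$$
Equivalently, $\phi$ is the regular solution of
$$\phi''+\frac4r\phi'+U\phi=0,\qquad \phi(\infty)=1.$$

Jensen's inequality gives $\int_0^1e^{-s^2t^2}dt\ge e^{-s^2/3}$, so $U\le2e^{-2s^2/3}$. In the supremum norm, therefore, $\|G\|\le\frac13\int_0^\infty sU\,ds\le\frac12$. The exact solution is
$$\phi=\sum_{j=0}^\infty G^j1,\qquad R_{k0}=\frac{2}{3w_U}\int_0^\infty r^4U(r)\phi(r)\,e_k(r^2)\,dr. \tag{10}$$
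The $j$th term is positive and at most $2^{-j}$.

This solution explains the sign at unitarity directly. In terms of $h(r)>0$, the differential equation reads
$$(r^4\nu^2h')'=-r^3(\nu^2)'h>0 .$$
Hence $h$ increases with speed. Since $-R_{01}$ is the covariance of $x$ and $h$, it is positive.

### C. Size of the spin Seebeck effect

Appendix D proves the bounds in the last column below. The other columns are the truncations used in Ref. [2], recomputed in our normalization.

| Regime | Quantity | $L=1$ | $L=2$ | Exact value lies in |
|---|---|---|---|---|
| Unitarity | $\langle w\rangle R_{00}$ | $39/38$ | $1.02635$ | $[1.02635,\ 1.02638]$ |
| Unitarity | $-\langle w\rangle R_{01}$ | $5/19$ | $0.26060$ | $[0.26024,\ 0.26095]$ |
| Weak coupling | $\langle w\rangle R_{00}$ | $43/42$ | $1.02625$ | $[1.0266,\ 1.0273]$ |
| Weak coupling | $-\langle w\rangle R_{01}$ | $-5/21$ | $-0.25567$ | $[-0.2626,\ -0.2582]$ |

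At unitarity,
$$\frac{2T}{mn\langle w\rangle}=\frac{9\pi^{3/2}}{32\sqrt2}\,\frac{\hbar}{m}\Big(\frac T{T_F}\Big)^{3/2},$$
which is the variational diffusivity of Ref. [4]. Together with the table, this gives Eq. (4). The ratio $0.2539$ refines the classical value $0.26$ used in Ref. [3].

At weak coupling, both truncations lie outside the exact interval. The true effect exceeds the $L=1$ value by between 8.4% and 10.3%.

### D. Signature of the spin Seebeck effect

At uniform pressure, $n\partial_tp=-2\partial_zj_{spin}$ and $\frac52n\partial_tT=-\partial_zq$. For a modulation of wave number $Q$, set $\Theta=\delta T/T$ and $\tau=2TQ^2t/mn$. Then
$$\frac{d}{d\tau}\begin{pmatrix}\delta p\\ \Theta\end{pmatrix}=-\begin{pmatrix}A&B\\ gB&gC\end{pmatrix}\begin{pmatrix}\delta p\\ \Theta\end{pmatrix},$$
where $A=R_{00}$, $B=mS_s'$, $C=R_++p^2R_{11}$ and $g=2/[5(1-p^2)]$. Appendix E proves
$$gC-A>\frac{|B|}{1-p}. \tag{11}$$

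If $B=0$, the modes decouple and (11) shows that heat is faster. Otherwise the eigenvalues $\Lambda_\pm$ obey $\Lambda_+>gC$ and $(\Lambda_+-A)(A-\Lambda_-)=gB^2$. Hence
$$\Lambda_+-A>\frac{|B|}{1-p},\qquad 0<A-\Lambda_-<\frac{|B|}{1+p}. \tag{12}$$

Start from $\delta p=0$ and $\Theta=\Theta_0$. With $B_\uparrow=B/(1+p)$ and $B_\downarrow=-B/(1-p)$, the densities evolve as
$$\frac{\delta n_i(\tau)}{\delta n_i(0)}=\frac{(A-\Lambda_-+B_i)e^{-\Lambda_-\tau}+(\Lambda_+-A-B_i)e^{-\Lambda_+\tau}}{\Lambda_+-\Lambda_-}.$$
By (12), both fast amplitudes are positive, so the fast mode is the heat mode. The slow amplitudes have opposite signs, so the slow mode is the spin mode. The species with $B_i<0$ crosses equilibrium once, and the other decays monotonically. This proves statement (4), extending the behavior found in Ref. [2] in two limits at $L=1$.

### E. Exactly solvable model

Reference [2] treats the rate $w=w_0(1+\epsilon u)$ to first order in $\epsilon$. Its spin response can be found for every $\epsilon>0$. For $w=u$, the Gaussian averages in (6) give
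$$\mathcal Lh=\big(\tfrac x2+\tfrac34\big)h+\tfrac12\langle h\rangle. \tag{13}$$
The solution of $\mathcal Lh=1$ for the model is therefore proportional to $1/(x+\beta)$, with $\beta=\frac32+2/\epsilon$. Writing $H=\langle(x+\beta)^{-1}\rangle$, we obtain
$$D_s=\frac{2T}{mn\epsilon w_0}\frac{H}{1+H},\qquad S_s'=\frac{2p}{m\epsilon w_0}\frac{1-(\beta+\frac52)H}{1+H}.$$
Jensen's inequality gives $S_s'<0$ for all $\epsilon>0$. For small $\epsilon$ we recover the perturbative result $TS_s'/npD_s\simeq-5\epsilon/4$.

## VI. Conclusion and Outlook

We have determined the direction of the spin Seebeck effect for the full linearized Boltzmann equation. It follows the slope of any admissible monotone collision rate, and for a contact interaction it reverses once, at $T\simeq0.48\,\hbar^2/ma^2$. At unitarity the spin response has an explicit solution. The nonmonotonic relaxation proposed in Ref. [2] occurs at every scattering length except the reversal point.

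We do not know whether the sign rule holds for all monotone rates without condition (2). Our results also do not cover the degenerate regime of Ref. [3], where Pauli blocking spoils the reduction of Sec. V A. They fix the high-temperature limit that a kinetic theory of that regime must reproduce.

## Appendix A: The collision form to all orders

In the appendices we normalize $\langle w\rangle=1$. All decimals come from finite arithmetic on the displayed formulas and one tabulated value of the exponential integral.

### 1. Basic inequality

For any kernel $w$, define
$$\mathcal E_w(h,\tilde h)=\mathbb E[w\,\Delta h\,\Delta\tilde h]=(h,\mathcal L\tilde h),$$
and write $\mathcal E_w(h)=\mathcal E_w(h,h)$. Since $v_zh$ has zero mean, $\mathcal E_1$ is the inner product. The Cauchy–Schwarz inequality then gives
$$(\rho,h)^2\le\mathcal E_{1/w}(\rho)\,\mathcal E_w(h). \tag{A1}$$

An admissible rate lies between constant multiples of $\min(u^{1/2},u^{-1/2})$ and $\max(u^{1/2},u^{-1/2})$. The functions with finite $\mathcal E_w$ form a Hilbert space, and they satisfy $\langle h^2/\sqrt{1+x}\rangle<\infty$. By (A1), each polynomial $\rho$ defines a bounded functional on this space. The Riesz theorem therefore gives a unique solution $\mathcal L^{-1}\rho$.

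### 2. Matrix elements

For $w=e^{-2\theta u}$, Gaussian integration of the Sonine generating functions gives
$$\sum_{k,l}\xi^k\eta^l\,\mathcal E_w(e_k,e_l)=\frac{1+\theta}{(Z-\xi\eta)^{5/2}}-\frac{\theta}{Z^{5/2}},\qquad Z=1+2\theta-\theta(\xi+\eta). \tag{A2}$$
Define $c_k=2^{-k}\langle we_k\rangle/N_k$. For this kernel, $c_k=(1+2\theta)^{-5/2}\chi^k$ with $\chi=\theta/(1+2\theta)$. Expanding (A2) gives
$$\mathcal E_w(e_k,e_l)=\sum_{j=0}^{\min(k,l)}\frac{(5/2)_{k+l-j}}{j!\,(k-j)!\,(l-j)!}\,\Big[\chi^{k+l-2j}q_j(\chi)\Big]_{\chi^i\to c_i}, \tag{A3}$$
where $q_0=1$ and $q_j=(1-\chi)(1-2\chi)^{j-1}$. Both sides are linear in $w$, so uniqueness of the Laplace transform extends (A3) to every kernel used here.

In particular,
$$\mathcal Le_0=\sum_k2^{-k}s_ke_k,\qquad \mathcal Le_1=\sum_k2^{-k}t_ke_k,$$
with
$$s_k=\frac{\langle we_k\rangle}{N_k},\qquad t_k=\big(\tfrac k2+\tfrac54\big)s_{k+1}+2ks_{k-1}-ks_k. \tag{A4}$$

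### 3. A uniform bound on the higher moments

For $\rho=\sum_{k\ge2}2^{-k}y_ke_k$, define
$$\|\rho\|_*^2=\sum_{k\ge2}\Omega_ky_k^2,\qquad \Omega_k=\big(2+\tfrac k4\big)4^{-k}N_k.$$
The weights obey the following upper bounds.

| $k$ | 2 | 3 | 4 | 5 | 6 | 7 | sum over $k\ge8$ |
|---|---|---|---|---|---|---|---|
| $\Omega_k\le$ | 0.684 | 0.282 | 0.106 | 0.0373 | 0.0126 | 0.0041 | 0.0019 |

The last entry uses $\Omega_{k+1}/\Omega_k<0.31$ for $k\ge8$. The total is below $1.128$.

We claim that, for every rate (1) and every admissible monotone rate,
$$(\rho,h)^2\le\|\rho\|_*^2\,\mathcal E_w(h). \tag{A5}$$
The proof uses three comparisons.

**(i)** The Coulomb kernel is positive definite, and its Maxwell average is largest at $\mathbf v=0$. Hence $\mathcal E_{u^{-1/2}}(\rho)\le\sqrt{8/\pi}\,\|\rho\|^2$.

**(ii)** In the orthonormal Sonine basis, multiplication by $x$ is tridiagonal. Its diagonal entries are $2k+\frac52$ and its off-diagonal entries have magnitude $\sqrt{(k+1)(k+5/2)}\le k+\frac74$. By (13), on functions orthogonal to $e_0$ we have $\mathcal E_u\le\operatorname{diag}(2k+\frac{13}4)$.

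**(iii)** Suppose $w=\int(1-e^{-2\theta u})\,d\mu(\theta)$ with $\mu\ge0$. Gaussian kernels are positive definite, and the Maxwell average of $1-e^{-2\theta u}$ is smallest at $\mathbf v=0$. Hence $\mathcal E_w(h)\ge\mathbb E_*[w(v_*^2/2)]\,\|h\|^2$.

*The rate (1).* Here $1/w=\alpha u^{1/2}+\alpha'u^{-1/2}$. Concavity of the harmonic mean and $\langle w\rangle=1$ give
$$\frac{\alpha}{\langle u^{-1/2}\rangle}+\frac{\alpha'}{\langle u^{1/2}\rangle}\le1.$$
So $1/w$ is at most a convex combination of $0.753\,u^{1/2}$ and $1.505\,u^{-1/2}$. Use $u^{1/2}\le2+u/8$ and (ii) for the first, and (i) for the second. Each form is at most $\operatorname{diag}(2+k/4)$ on $k\ge2$. Now (A1) gives (A5).

*Nonincreasing rates.* Condition (2) and monotonicity imply
$$(1+u'/u)^{-1/2}\le \frac{w(u')}{w(u)}\le(1+u/u')^{1/2}.$$
Average over $u'$ and apply Jensen's inequality, using $\langle u\rangle=\frac52$ and $\langle1/u\rangle=\frac23$:
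$$\Big(1+\frac{2u}3\Big)^{-1}\le w^2\le1+\frac5{2u}. \tag{A6}$$
Then $1/w\le\sqrt{1+2u/3}\le\frac{73}{48}+\frac u8$. Comparison (ii) and (A1) give (A5).

*Nondecreasing rates.* The same argument gives
$$\Big(1+\frac5{2u}\Big)^{-1}\le w^2\le1+\frac{2u}3. \tag{A7}$$
The minorant $\sqrt{u/(u+5/2)}$ is a composition of Bernstein functions, so it is itself a Bernstein function [12]. It is bounded and vanishes at zero, so it has the form required in (iii). Jensen's inequality with weight $|\mathbf v_*|$ gives
$$\mathbb E_*\sqrt{\frac{v_*^2}{v_*^2+5}}\ge\frac2{\sqrt{7\pi}}>\frac25.$$
Thus $\|h\|^2\le\frac52\mathcal E_w(h)$, which implies (A5).

### 4. Elimination of the higher moments

Let $\mathcal Q$ be the closed subspace on which $(h,e_0)=(h,e_1)=0$. For $i=0,1$, let $d_i$ be the $\mathcal E_w$-orthogonal projection of $e_i$ onto $\mathcal Q$. Define the positive definite matrix
$$K_{ij}=\mathcal E_w(e_i-d_i,\,e_j-d_j).$$
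The function $\mathcal L^{-1}e_0$ is $\mathcal E_w$-orthogonal to $\mathcal Q$, so it is a combination of $e_0-d_0$ and $e_1-d_1$. Solving for the two coefficients gives
$$S_s'=\frac{5p}{2m}\frac{K_{01}}{\det K},\qquad K_{01}=\tfrac54s_1-\mathcal E_w(d_0,d_1). \tag{A8}$$

Let $\rho_i$ be the part of $\mathcal Le_i$ with $k\ge2$. Since $\mathcal E_w(d_i)=(\rho_i,d_i)$, inequality (A5) gives
$$\mathcal E_w(d_i)\le\|\rho_i\|_*^2,\qquad \big|K_{01}-\tfrac54s_1\big|\le\|\rho_0\|_*\|\rho_1\|_*. \tag{A9}$$

## Appendix B: Proof of the sign rule

Let $M_k=2kN_k/5$ and $\ell_k=L_{k-1}^{(5/2)}/M_k$. Integration by parts gives
$$s_k=-\tfrac25\langle uw'\ell_k\rangle,\qquad k\ge1.$$
Since $\ell_1=1$, the number $s_1$ is nonzero and has the sign of $-w'$. Because $w'$ has one sign, Cauchy–Schwarz and (2) give
$$|s_k|\le\sigma\beta_k,\qquad \sigma^2=\frac{|s_1|}{5},\qquad \beta_k^2=\langle w\ell_k^2\rangle. \tag{B1}$$

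Orthogonality and the identities $L_{k-1}^{(5/2)}=\sum_{j<k}L_j^{(3/2)}=\sum_{j<k}(k-j)L_j^{(1/2)}$ give
$$M_k\langle\ell_k^2\rangle=1,\qquad M_k\langle u\ell_k^2\rangle=\tfrac52,\qquad M_k\langle\ell_k^2/u\rangle=\tfrac2{21}(4k+3).$$
Insert the upper bound from (A6) or (A7) into $\beta_k^4\le\langle\ell_k^2\rangle\langle w^2\ell_k^2\rangle$. In both cases,
$$\beta_k^2\le\frac1{M_k}\sqrt{\frac{36+20k}{21}}.$$
Thus $\beta_2,\dots,\beta_5$ are at most $0.74,\ 0.53,\ 0.41,\ 0.33$. Also $\beta_1=1$.

The ratio $M_k/k^{5/2}$ decreases to $1/\Gamma(7/2)>0.3$. It follows that $\beta_k\le2/k$ for $k\ge5$, and the same holds for $k=4$ by the value above.

By (A4), $|t_k|/\sigma$ is at most $6.68,\ 7.16,\ 6.96$ for $k=2,3,4$, and at most $8.25$ for $k\ge5$. Summing with the weights $\Omega_k$ gives
$$\|\rho_0\|_*^2\le0.49\,\sigma^2,\qquad \|\rho_1\|_*^2\le54\,\sigma^2.$$
Therefore
$$\big|K_{01}-\tfrac54s_1\big|\le1.03\,|s_1|<\tfrac54|s_1|.$$
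By (A8), $S_s'$ has the sign of $s_1$. This proves statement (1).

## Appendix C: Uniqueness and location of the reversal

### 1. Bounds valid for all scattering lengths

For the rate (1), let $\zeta=u/(u+b)$ and $\overline F=\langle wF\rangle$. Rescaling $u$ by $1-\xi$ in the Sonine generating function gives
$$N_ks_k=\overline{P_k(\zeta)},\qquad \sum_kP_k(\zeta)\,\xi^k=\frac{\sqrt{1-\xi}}{1-\zeta\xi}.$$
With $A_k=(1/2)_k/k!$, these polynomials satisfy
$$P_k=A_k-(1-\zeta)\sum_{j=1}^k\zeta^{j-1}A_{k-j},\qquad P_k'=\sum_{j<k}\zeta^{k-1-j}P_j.$$
In the first sum, $\zeta^{j-1}$ decreases with $j$ and $A_{k-j}$ increases. Chebyshev's sum inequality and $\sum_{j<k}A_j=2kA_k$ bound the subtracted term by $2A_k$. Hence $|P_k|\le A_k$ and $|P_k'|\le2kA_k$ on $[0,1]$.

Define
$$\delta=\tfrac52s_1=\overline\zeta-\tfrac12=\tfrac52-\overline u.$$
The distribution of $\zeta$ is proportional to $\zeta^2(1-\zeta)^{-3}e^{-b\zeta/(1-\zeta)}$. Therefore $b\,\partial_b\overline{F(\zeta)}=-\operatorname{Cov}(F,u)$. In particular, using $\zeta u=u-b\zeta$,
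$$-b\,\partial_b\delta=\operatorname{Cov}(\zeta,u)=(\tfrac52-\delta)(\tfrac12-\delta)-b(\tfrac12+\delta)>0. \tag{C1}$$
So $\delta$ decreases from $\frac12$ to $-\frac12$ as $b$ runs from $0$ to $\infty$. We use it as the parameter and denote $d/d\delta$ by a dot.

Since $u$ increases with $\zeta$, we have $|\operatorname{Cov}(F,u)|\le\max|F'|\operatorname{Cov}(\zeta,u)$. Thus
$$|s_k|\le\frac{3}{(2k+1)(2k+3)},\qquad |\dot s_k|\le\frac{6k}{(2k+1)(2k+3)}. \tag{C2}$$
By (A4), $|t_k|\le1.079$ for $k\ge2$. Also $|\dot t_2|\le2.93$, $|\dot t_3|\le3.59$, and $|\dot t_k|\le5.25$ for all $k$. Consequently
$$\|\rho_0\|_*\|\rho_1\|_*<0.105,\qquad \|\dot\rho_0\|_*\le0.365,\qquad \|\dot\rho_1\|_*\le3.74. \tag{C3}$$
The leading term of $K_{01}$ is $\delta/2$. By (A9), $K_{01}$ has the sign of $\delta$ whenever $|\delta|\ge0.21$.

### 2. Confinement of the zeros

Let $b_0$ be the point where $\delta=0$, and let $J(b)=e^bE_1(b)$. The condition $\overline u=\frac52$ reads
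$$(b_0+\tfrac52)\big[1-b_0+b_0^2J(b_0)\big]=2.$$
Starting from $J(2)=0.3613286169$ and $J'=J-1/b$, a Taylor expansion gives $J(2.087)=0.349670854$. Hence $b_0=2.087075$ and $\sqrt{2\pi b_0}=3.62125$.

At $b_0$, the numbers $\mu_k=N_ks_k$ satisfy $\mu_0=1$ and $\mu_1=0$. For $k\ge1$, the Laguerre recurrence gives
$$(k+1)\mu_{k+1}=(2k+\tfrac52+b_0)\mu_k-(k+\tfrac32)\mu_{k-1}+\frac{(b_0+\frac52)A_k}{2k-1}.$$
The resulting values are:

| $k$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $-s_k$ | 0.02360 | 0.01590 | 0.00980 | 0.00613 | 0.00397 | 0.00266 | 0.00184 |
| $-t_k$ | −0.0114 | 0.1208 | 0.1080 | 0.0822 | 0.0611 | 0.0457 | |

For $k\ge8$, (C2) gives $|s_k|\le0.0093$ and $|t_k|\le0.303$. So at $b_0$ we have $\|\rho_0\|_*\le0.0216$ and $\|\rho_1\|_*\le0.078$.

Combining this with (C3) gives, for every $b$,
$$|K_{01}-\delta/2|\le(0.0216+0.365|\delta|)(0.078+3.74|\delta|). \tag{C4}$$
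The right side is convex in $|\delta|$, and it is smaller than $|\delta|/2$ at both $0.005$ and $0.21$. Hence $K_{01}$ has the sign of $\delta$ whenever $|\delta|\ge0.005$.

### 3. Uniqueness

For $b_0\le b\le2.2$, (C1) gives $-b\,\partial_b\delta\ge0.15$. Thus $\delta(2.2)<-0.005$.

On the interval $|\delta|\le0.005$ we therefore have $b<2.2$, and (C1) gives $-b\,\partial_b\delta\ge0.124$. Since $b\,\partial_b\ln w=\zeta-\overline\zeta$, it follows that $|\dot w|\le8.1\,w$. On the same interval, $\|\rho_0\|_*\le0.0235$ and $\|\rho_1\|_*\le0.097$.

The forms $\mathcal E_w$ are equivalent for $0<b<\infty$ and depend analytically on $b$. We may therefore differentiate $K_{01}$. The terms containing $\dot d_i\in\mathcal Q$ vanish by orthogonality, which leaves
$$\dot K_{01}=\tfrac12-(\dot\rho_1,d_0)-(\dot\rho_0,d_1)+\mathcal E_{\dot w}(d_0,d_1).$$
By (A5), (A9) and (C3),
$$\dot K_{01}\ge\tfrac12-3.74(0.0235)-0.365(0.097)-8.1(0.0235)(0.097)>0.35. \tag{C5}$$
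There is thus exactly one zero $\delta_*$, and it is simple.

### 4. Location

At $b_0$ we have $K_{01}=-X$, where $X=\mathcal E_w(d_0,d_1)$. At this point
$$1/w=0.32799\,(u^{1/2}+b_0u^{-1/2})>c,\qquad c=0.947.$$

For $\rho\in\mathcal Q$, let $d_\rho\in\mathcal Q$ solve $\mathcal E_w(d_\rho,h)=(\rho,h)$ for all $h\in\mathcal Q$. Testing with $h=\rho$ gives a lower bound, and (A1) gives an upper bound:
$$0\le\mathcal E_w(d_\rho)-c\|\rho\|^2\le\mathcal F(\rho),\qquad \mathcal F=\mathcal E_{1/w-c}.$$
Cauchy–Schwarz for the middle form yields
$$|X-c(\rho_0,\rho_1)|\le\sqrt{\mathcal F(\rho_0)\mathcal F(\rho_1)}.$$

By (A3), the matrix of $\mathcal E_{1/w}$ on the normalized vectors $e_2,e_3,e_4$ is
$$\begin{pmatrix}1.0727&-0.0170&0.0393\\-0.0170&1.1109&-0.0383\\0.0393&-0.0383&1.1484\end{pmatrix}.$$
Use this matrix for the parts of $\rho_i$ with $k\le4$, and use $\mathcal F\le\|\cdot\|_*^2$ for the remainders. The triangle inequality gives
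$$\sqrt{\mathcal F(\rho_0)}\le0.0049+0.0014,\qquad \sqrt{\mathcal F(\rho_1)}\le0.0166+0.0220.$$
The table and the tail bounds give $1.55\times10^{-4}<c(\rho_0,\rho_1)<1.62\times10^{-4}$. Hence $-10^{-4}<X<4.1\times10^{-4}$, and (C5) gives
$$-2.9\times10^{-4}<\delta_*<1.18\times10^{-3}.$$

By (C1), $-b\,\partial_b\delta$ exceeds $0.2$ on the positive part of this interval and $0.15$ on the negative part. Therefore $-0.0059<\ln(b_*/b_0)<0.002$. This places $\lambda/|a|=\sqrt{2\pi b_*}$ between $3.61$ and $3.63$, and proves statement (2).

## Appendix D: Bounds in the two limits

Let $h_i$ be the $L=2$ approximation to $\mathcal L^{-1}e_i$. Its residual $r_i=\mathcal Lh_i-e_i$ contains only moments $k\ge3$. Since $(h_i,r_j)=0$,
$$R_{ij}=(e_i,h_j)+(r_i,\mathcal L^{-1}r_j). \tag{D1}$$

Write $\mathcal Le_2=\sum_k2^{-k}z_ke_k$. For $w\propto u^\gamma$, Eqs. (A3) and (A4) give
$$s_k=\frac{(-\gamma)_k}{(5/2)_k},\qquad \frac{t_k}{s_k}=\frac{k-\gamma}2+\frac{k(k+4+\gamma)}{k-1-\gamma},$$
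$$\frac{z_k}{s_k}=\frac{(k-\gamma)(k+1-\gamma)}8+k(k+5+\gamma)\Big[\frac12+\frac{(\gamma+\frac52)(k-1)}{(k-1-\gamma)(k-2-\gamma)}\Big].$$
For $\gamma=\pm\frac12$ and $k\ge3$, each of $s_k,t_k,z_k$ has a fixed sign and decreasing magnitude. For $k\ge6$ we can therefore bound the positive and negative contributions to a residual by their values at $k=6$.

Solving the $3\times3$ systems gives the following table. Its last column bounds $2^k$ times the magnitude of the $k$th coefficient of $r_i$.

| $\gamma$ | $i$ | Coefficients of $e_0,e_1,e_2$ in $h_i$ | $k=3,\ 4,\ 5,\ \ge6$ |
|---|---|---|---|
| $-\frac12$ | 0 | 1.026352, −0.104239, −0.003115 | 0.0041, 0.0072, 0.0086, 0.025 |
| $-\frac12$ | 1 | −0.260596, 1.125820, −0.222494 | 0.106, 0.069, 0.039, 0.236 |
| $+\frac12$ | 0 | 1.026250, 0.102267, 0.021867 | 0.071, 0.022, 0.012, 0.008 |
| $+\frac12$ | 1 | 0.255667, 1.002988, 0.157446 | 0.485, 0.145, 0.075, 0.047 |

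**Unitarity.** The table gives $\|r_0\|_*^2\le2.5\times10^{-5}$ and $\|r_1\|_*^2\le4.8\times10^{-3}$. By (A5), the last term of (D1) has magnitude at most $\|r_i\|_*\|r_j\|_*$. It is nonnegative when $i=j$. This gives the first two intervals of Sec. V C.

**Weak coupling.** The rate $u^{1/2}$ has the form required in comparison (iii), which gives $\mathcal L^{-1}\le4\sqrt2/3$. The table gives $\|r_0\|^2\le5.4\times10^{-4}$ and $\|r_1\|^2\le0.025$. Thus $R_{00}\le1.0273$ and $R_{01}\le0.2626$.

For the lower bounds, note that every Taylor coefficient of (A2) is nonnegative. The Sonine matrix of any rate of the form (iii) therefore has nonpositive off-diagonal entries. A symmetric positive definite matrix with this property has an entrywise nonnegative inverse [13].

The truncations converge, because $\mathcal E_w(h)$ is here equivalent to $\langle\sqrt{1+x}\,h^2\rangle$, a norm in which polynomials are dense. Hence all $R_{kl}\ge0$.

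All coefficients of $r_0$ and $r_1$ are negative. We may therefore bound (D1) from below by keeping only the $k=l=3$ term, with $R_{33}\ge N_3^2/\mathcal E_w(e_3)$. Equation (A3) gives $\mathcal E_w(e_3)=1.3682\,N_3$. The scaled $k=3$ coefficients of $r_0$ and $r_1$ are $-0.07097$ and $-0.48431$. This yields $R_{00}\ge1.0266$ and $R_{01}\ge0.2582$.

## Appendix E: Comparison of the heat and spin modes

Let $\mathbf V=(\mathbf v+\mathbf v_*)/2$ and $\mathbf y=\mathbf v-\mathbf v_*$. The only part of $v_zv^2+v_{*z}v_*^2$ that changes in a collision is $y_z\,\mathbf V\cdot\mathbf y$. Averaging over $\mathbf V$ and the two directions of $\mathbf y$ gives
$$(e_1,\mathcal L_+e_1)=\tfrac1{18}\mathbb E[w\,y^4]=\tfrac13\langle uw\rangle.$$
By (2), $\langle uw\rangle=\frac52+\langle uw'\rangle\le3$. Cauchy–Schwarz then gives $R_+\ge N_1^2=\frac{25}4$.

Next, (A1) and (2) give
$$R_{00}\le\langle1/w\rangle=\Big\langle\!\Big\langle\cosh\ln\frac{w(u)}{w(u')}\Big\rangle\!\Big\rangle\le\langle u^{1/2}\rangle\langle u^{-1/2}\rangle=\frac{32}{9\pi}<1.132.$$

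Since $\mathcal E_w(e_0)=1$, the form $(\rho,\mathcal L^{-1}\rho)-(\rho,e_0)^2$ is nonnegative. Hence $R_{01}^2\le(R_{00}-1)R_{11}$, and so
$$5p|R_{01}|\le p^2R_{11}+\tfrac{25}4(R_{00}-1).$$

Combining these estimates,
$$\tfrac52(1-p^2)A+\tfrac52(1+p)|B|<3.66+p^2R_{11}<C.$$
Multiplication by $g$ gives Eq. (11).

## References

1. A. Sommer, M. Ku, G. Roati and M. W. Zwierlein, Nature **472**, 201 (2011).
2. H. Kim and D. A. Huse, Phys. Rev. A **86**, 053607 (2012); arXiv:1208.6580. In the arXiv text, the prefactors of the heat–spin matrices are twice those implied by Eq. (3). The diffusion matrices in its Appendix B agree with our normalization, and ratios are unaffected.
3. D. Zhang, J. Lang and J. E. Thomas, arXiv:2607.29647 (2026).
4. G. M. Bruun, New J. Phys. **13**, 035005 (2011).
5. K. Fujii and Y. Nishida, arXiv:2103.10123 (2021).
6. C. H. Wong, H. T. C. Stoof and R. A. Duine, Phys. Rev. A **85**, 063613 (2012).
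7. O. Goulko, F. Chevy and C. Lobo, Phys. Rev. Lett. **111**, 190402 (2013).
8. S. Chapman and T. G. Cowling, *The Mathematical Theory of Non-Uniform Gases*, 3rd ed. (Cambridge University Press, 1970).
9. C. L. Pekeris, Proc. Natl. Acad. Sci. USA **41**, 661 (1955); P. I. Brooker and H. S. Green, Aust. J. Phys. **21**, 543 (1968).
10. H. Højgaard Jensen, H. Smith and J. W. Wilkins, Phys. Rev. **185**, 323 (1969).
11. P. G. Doyle and J. L. Snell, *Random Walks and Electric Networks* (Mathematical Association of America, 1984).
12. R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, 2012), Chap. 3.
13. A. Berman and R. J. Plemmons, *Nonnegative Matrices in the Mathematical Sciences* (SIAM, 1994), Chap. 6.
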